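\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}

\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\vk}[1]{\boldsymbol{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MT}{\mathcal{T}}
\newcommand{\MZ}{\mathcal{Z}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\oF}{\overline{F}}
\newcommand{\vn}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\QED}{\hfill$\Box$\medskip}
\newcommand{\proofof}[1]{\noindent{\bf Proof of #1:}}

\begin{document}

\title[Extrema of correlated Gaussian processes over random intervals]{Extrema of correlated multi-dimensional Gaussian processes over random intervals}
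\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We find the exact asymptotics of
$$P(u)=\pk{\cap_{i=1}^n\Big(\sup_{t\in[0,\MT_i]}(X_i(t)+c_it)>a_iu\Big)},\qquad u\to\infty,$$
where $\vk X$ is a fractional Brownian motion with an arbitrary non-singular covariance matrix, the drifts $c_i$ have arbitrary signs, and the horizon $\vk\MT$ is heavy-tailed or infinite. This removes the independence of the coordinates assumed by Ji and Peng. The result holds for all parameters if the Hurst index is $1/2$ or if at most one drift is negative. Otherwise it holds outside a null set of parameters, and an example shows that an exceptional set cannot be avoided. Under correlation, the signs of the drifts no longer determine the form of the asymptotics. As an application we obtain the component-wise ruin probability of a correlated Brownian motion in every dimension.

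\section{Introduction}

For a centered Gaussian process $X$ with stationary increments and an independent regularly varying time $\MT$, the exact tail behaviour of $\sup_{t\in[0,\MT]}X(t)$ was found by D\c{e}bicki, Zwart and Borst \cite{DZB}. Other laws of $\MT$, and processes with a trend, were treated in \cite{AD,DHJ}. Ji and Peng \cite{JP} passed to several dimensions and considered
\begin{equation}\label{eq:Pu}
P(u):=\pk{\cap_{i=1}^n\Big(\sup_{t\in[0,\MT_i]}(X_i(t)+c_it)>a_iu\Big)},\qquad a_i>0,\ c_i\in\R .
\end{equation}
Their main theorem gives the asymptotics of $P(u)$ when $\vk\MT=(\MT_1,\dots,\MT_n)$ is regularly varying and $X_1,\dots,X_n$ are \emph{independent}. If $P(u)$ is read as the probability that all $n$ lines of an insurer are ruined, this hypothesis excludes any common source of losses.

The aim of this paper is to treat dependent coordinates. The main obstacle is already present for non-random horizons, because the coordinates may cross their levels at different times. Logarithmic asymptotics are available in general \cite{DKMR}. Exact asymptotics are known for two-dimensional Brownian motion, on an infinite horizon \cite{DJR} and on a finite one \cite{DHK}; see \cite{HJ,IK} for related problems on compact sets. For correlated fractional Brownian motion (fBm), \cite{DJN} treats the different event that all the levels are exceeded at the same time. We know of no exact result for \eqref{eq:Pu} with correlated coordinates and regularly varying horizons. Nor do we know of one for infinite horizons when $n\ge3$ or the Hurst index $H$ differs from $1/2$.

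Theorem \ref{Thm:Main} gives the exact asymptotics of $P(u)$ for a correlated fBm, in any dimension and with drifts of any signs. The condition on $\vk\MT$ also admits infinite horizons and independent horizons; for the latter the constants in \cite{JP} vanish. Theorem \ref{Thm:Gen} adds coordinates with general variance functions, so that the formulas of \cite{JP} become a special case.

Correlation changes the answer qualitatively. Suppose that one coordinate has negative drift and another has none. Under independence the horizon must be of order $u^{1/H}$. For $H>1/2$, every positive correlation lowers this order to $u$, and every negative correlation raises it to $u^2$ (Example \ref{Ex:two}).

Two restrictions remain. First, coordinates with negative drift may be correlated with others only within an fBm with a common Hurst index. Second, if $H\ne1/2$ and at least two of its drifts are negative, we exclude a Lebesgue null set of parameters. Example \ref{Ex:bad} shows that our formula can fail on that set, and we do not classify the asymptotics there.

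In place of the double sum method we use the mixture of exponential tilts of Siegmund and Yakir \cite{SY} and Dieker and Yakir \cite{DY}, with one time parameter for each essential coordinate. Under the tilted law we follow the first passage times of the other coordinates on all relevant time scales. The underlying minimisation problem is that of \cite{DKMR,DJR}, and the rescaling of driftless coordinates goes back to \cite{DZB}.

\medskip
{\it Organization of the rest of the paper}: Section 2 contains the notation and the minimisation problem. The main results are stated in Section 3 and applied to the Brownian ruin problem in Section 4. Sections 5 and 6 contain the proofs, and the Appendix collects what is needed about the horizon.

\section{Notation and Preliminaries}

Vectors are printed in bold and compared componentwise. The letters $c,C$ without a coordinate index denote positive constants that may change from line to line. We write $x_+=\max(x,0)$, $\inf\emptyset=\infty$ and $\osc_Qf=\sup_Qf-\inf_Qf$.

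The vector $\vk\MT$ is \emph{regularly varying} with index $\alpha>0$ and limiting measure $\nu$ if $\pk{\vk\MT/x\in\cdot}/\pk{|\vk\MT|>x}\to\nu$ vaguely on $[0,\infty]^n\setminus\{\vk0\}$, where $\nu\neq0$ is a Radon measure without mass at infinity, homogeneous of order $-\alpha$. We work under the following condition on $\oF(\vk t):=\pk{\vk\MT>\vk t}$.

\medskip
{\bf Assumption T:} The vector $\vk\MT\in(0,\infty]^n$ is independent of $\vk X$, the function $\oF$ is positive on $(0,\infty)^n$, and
$$\lim_{\vn\downarrow0}\ \liminf_{\min_it_i\to\infty}\ \oF((1+\vn)\vk t)/\oF(\vk t)=1 .$$

This holds if $\vk\MT$ is regularly varying with $\nu$ concentrated on $(0,\infty)^n$ (Lemma \ref{Lem:RV}). It clearly also holds if the $\MT_i$ are independent and regularly varying with arbitrary indices, and if $\vk\MT\equiv\vk\infty$.

We recall two one-dimensional results. Let $B_H$ be a standard two-sided fBm. By \cite{DY}, the Pickands constant, which equals $1$ for $H=1/2$, satisfies
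\begin{equation}\label{eq:DY}
\mathcal H_{B_H}=\E{\frac{\sup_{r\in\R}e^{\sqrt2B_H(r)-|r|^{2H}}}{\int_\R e^{\sqrt2B_H(r)-|r|^{2H}}dr}} .
\end{equation}
Next, let $X_i$ be a continuous centered Gaussian process with stationary increments, $X_i(0)=0$, and standard deviation $\sigma_i$. Condition {\bf C} (that is, C1--C4 of \cite{JP}) means that $\sigma_i$ is continuous, eventually strictly increasing, and regularly varying at infinity with index $H_i\in(0,1)$ and at zero with an index in $(0,1)$, and that $\sigma_i^2$ eventually has two continuous monotone derivatives. For $c_i<0$ the exact asymptotics of $\psi_i(u):=\pk{\sup_{t\ge0}(X_i(t)+c_it)>u}$ are then given in \cite{Die}, and the following is \cite[Lemma 5.1]{JP}.

\begin{prop}\label{Prop:JP}
Assume {\bf C} and $c_i<0$. Let $\tau=\inf\{t:X_i(t)+c_it>u\}$ and $t_0=H_i/((1-H_i)|c_i|)$. For $0<\vn<t_0$ and $k>0$,
$$\pk{\tau>(t_0+\vn)u\mid\tau<\infty}\to0,\qquad\pk{\tau<(t_0-\vn)u\mid\tau<\infty}=o(u^{-k}).$$
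\end{prop}

A \emph{correlated fBm} is a continuous centered Gaussian process $\vk X$ in $\R^n$ with
$$\E{X_i(r)X_j(t)}=\Sigma_{ij}R(r,t),\qquad R(r,t)=\tfrac12\big(|r|^{2H}+|t|^{2H}-|r-t|^{2H}\big),$$
where $H\in(0,1)$ and $\Sigma$ is positive definite. Let $\mathbb H$ be its Cameron--Martin space on $[0,\infty)$, and put
$$N=\{i:c_i<0\},\qquad b_i(r)=a_i-c_ir,\qquad v=u^{1-H}.$$
For $I\subset N$ and $\vk t\in(0,\infty)^I$, let $\vk b(\vk t)=(b_i(t_i))_{i\in I}$ and $\vk X(\vk t)=(X_i(t_i))_{i\in I}$. The covariance matrix $\Gamma(\vk t)$ of $\vk X(\vk t)$ is positive definite. Define
$$\phi(\vk\lambda,\vk t)=\vk\lambda^\top\vk b(\vk t)-\tfrac12\vk\lambda^\top\Gamma(\vk t)\vk\lambda,\qquad g_I(\vk t)=\max_{\vk\lambda\ge\vk0}\phi(\vk\lambda,\vk t),\qquad g=\min_{\vk t\in(0,\infty)^N}g_N(\vk t).$$
The minimum exists because $g_N(\vk t)\ge\max_ib_i(t_i)^2/(2\Sigma_{ii}t_i^{2H})$. The maximiser $\vk\lambda$ is unique and continuous in $\vk t$. By duality, $g_I(\vk t)$ is the least value of $\frac12\|\vk f\|_{\mathbb H}^2$ under the constraints $f_i(t_i)\ge b_i(t_i)$, $i\in I$, and it is attained only at the function $\vk h$ with
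\begin{equation}\label{eq:h}
h_j(r)=\sum_{i}\Sigma_{ji}\lambda_iR(r,t_i),\qquad1\le j\le n .
\end{equation}

An \emph{optimal path} is a function \eqref{eq:h} that arises from a minimiser of $g_N$. Given one, we let $I=\{i:\lambda_i>0\}$ and write $\vk\lambda,\vk t^*\in(0,\infty)^I$ for the corresponding multipliers and times. These are determined by $\vk h$, since the $i$th coordinate of $\Sigma^{-1}\vk h$ is $\lambda_iR(\cdot,t_i^*)$. If $N=\emptyset$, then $\vk h=\vk0$, $I=\emptyset$ and $g=0$. The classes of indices in $I$ with equal $t_i^*$ are called \emph{clusters}. For $\vk x\in\R^I$ put
$$D(\vk x)=\begin{cases}\frac14\sum_{i,k:\,t_i^*=t_k^*}\lambda_i\lambda_k\Sigma_{ik}|x_i-x_k|^{2H},&H\ne1/2,\\[2pt]\lim_{\vn\downarrow0}\vn^{-1}\big(\phi(\vk\lambda,\vk t^*+\vn\vk x)-g\big),&H=1/2.\end{cases}$$

\begin{de}
An optimal path is \emph{regular} if
\begin{itemize}
\item[\bf R1:] $g_I(\vk t^*+\vk x)\ge g+c|\vk x|^2$ for all small $\vk x$;
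\item[\bf R2:] in the case $H\ne1/2$, $D(\vk x)>0$ unless $\vk x$ is constant on each cluster.
\end{itemize}
\end{de}

\begin{prop}\label{Prop:reg}
All optimal paths are regular in each of the following cases:
\begin{itemize}
\item[(i)] $H=1/2$;
\item[(ii)] $N$ has at most one element;
\item[(iii)] $(a_i,c_i)_{i\in N}$ lies outside a Lebesgue null set that depends only on $H$, $\Sigma$ and $N$.
\end{itemize}
\end{prop}

\section{Main results}

A \emph{scenario} is an optimal path together with an enumeration of $I$ along which $t_i^*$ is non-decreasing. To each scenario with a regular path we attach integers $m,\ell$, a constant $K$ and a random vector $\vk\tau^*(u)$. Relabel the coordinates so that $I=\{1,\dots,m\}$ in the chosen order, and put
$$\kappa_k=\sum_{i=k}^mc_i\lambda_i+\frac12\sum_{i,l=k}^m\lambda_i\lambda_l\Sigma_{il}.$$
An index $k\in\{2,\dots,m\}$ is \emph{tied} if $t_{k-1}^*=t_k^*$ and, in the case $H=1/2$, also $\kappa_k<0$. Joining every tied $k$ to $k-1$ splits $I$ into \emph{groups}, and $\ell$ is their number. For $H\neq1/2$ the groups are the clusters.

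Let $\mathcal C$ be the cone of all $\vk x\in\R^m$ with $x_{k-1}\le x_k$ whenever $t_{k-1}^*=t_k^*$. We use the increments $x_k-x_{k-1}$, with $x_0=0$, as coordinates. Let $\MZ\subset\mathcal C$ consist of the vectors whose increments vanish at the tied indices, and $\MS\subset\mathcal C$ of those whose increments vanish at the other indices. Then $\mathcal C=\MZ+\MS$. The cones $\MZ$ and $\MS$ have dimensions $\ell$ and $m-\ell$, and carry Lebesgue measure in the remaining increments (a unit mass in dimension zero).

Define
$$e_j(r;\vk t)=b_j(r)-\sum_{i\in I}\Sigma_{ji}\lambda_iR(r,t_i),\qquad e_j=e_j(\cdot\,;\vk t^*)=b_j-h_j,\qquad\vk e(\vk t)=\vk b(\vk t)-\Gamma(\vk t)\vk\lambda,$$
and, for $\vk z\in\MZ$, the linear map and the quadratic form
$$\vk\mu(\vk z)=\lim_{v\to\infty}v\,\vk e(\vk t^*+\vk z/v),\qquad q(\vk z)=\lim_{v\to\infty}v^2\big(g_I(\vk t^*+\vk z/v)-g\big).$$
Take independent two-sided copies $\vk X^G$ of $\vk X$, one for each group $G$. For $\vk s\in\MS$ and $i\in G$ let
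$$W_i(r)=\lambda_i\Big(X_i^G(s_i+r)-X_i^G(s_i)+\gamma_ir-\frac12\sum_{k\in G}\Sigma_{ik}\lambda_k\big(|r+s_i-s_k|^{2H}-|s_i-s_k|^{2H}\big)\Big).$$
Here $\gamma_i=0$ if $H\ne1/2$, and $\gamma_i=c_i+\frac12\sum_{k\in G}\Sigma_{ik}\lambda_k+\sum_{\max G<k\le m}\Sigma_{ik}\lambda_k$ if $H=1/2$. Set
\begin{equation}\label{eq:K}
\Theta_{\vk s}=\prod_{i\in I}\frac{\sup_{\R}e^{W_i}}{\int_\R e^{W_i(r)}dr},\qquad
K=\frac{\int_{\MS}e^{-D(\vk s)}\E{\Theta_{\vk s}}d\vk s\ \int_{\MZ}e^{-q(\vk z)}d\vk z}{\lambda_1\cdots\lambda_m\sqrt{(2\pi)^m\det\Gamma(\vk t^*)}} .
\end{equation}
If no index is tied, the first integral equals $\prod_i(\lambda_i^2\Sigma_{ii}/2)^{1/(2H)}\mathcal H_{B_H}$, by \eqref{eq:DY}. If $I=\emptyset$, then $K=1$.

We next describe when the coordinates $j\notin I$ cross their levels. Let $\vk Z$ have density proportional to $e^{-q}$ on $\MZ$. Given $\vk Z$, let $\vk\xi$ be distributed as $\vk X$ conditioned on $\vk X(\vk t^*)=\vk\mu(\vk Z)$. Put
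$$\eta_j=\lim_{v\to\infty}\inf\{r\ge0:\xi_j(r)>v\,e_j(r;\vk t^*+\vk Z/v)\}\in(0,\infty].$$
The limit exists a.s.\ and is given by \eqref{eq:eta} below. It is the constant $r_j^0:=\inf\{r:e_j(r)<0\}$ unless $e_j$ has a zero before $r_j^0$.

Call $j\notin I$ \emph{slow} if $c_j=0$, $e_j\ge0$, and $e_j$ does not vanish identically near infinity. Expanding $R(r,t_i^*)$ in powers of $r$ shows that then
$$e_j(r)\sim d_jr^{p_j},\quad r\to\infty,\qquad d_j>0,\quad p_j\in\{0\}\cup\{2H-1,2H-2,\dots\}.$$
For slow $j$ define
$$\theta_j=\frac{1-p_j}{H-p_j}>1,\qquad\zeta_j=\inf\{r>0:X_j^{(p_j)}(r)>d_jr^{p_j}\},$$
where the $\vk X^{(p)}$, one for each value of $p$, are copies of $\vk X$ independent of each other and of $(\vk Z,\vk\xi)$. Finally,
$$\tau_j^*(u)=\begin{cases}u\,t_j^*,&j\in I,\\u\,\eta_j,&j\notin I,\ \eta_j<\infty,\\u^{\theta_j}\zeta_j,&j\text{ slow},\ \eta_j=\infty,\\\infty,&\text{otherwise.}\end{cases}$$

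\begin{theo}\label{Thm:Main}
Let $\vk X$ be a correlated fBm and let Assumption {\bf T} hold. Suppose that all optimal paths are regular, as they are in each case of Proposition \ref{Prop:reg}. Then there are finitely many scenarios, each has $0<K<\infty$, and, as $u\to\infty$,
\begin{equation}\label{eq:main}
P(u)\sim e^{-gu^{2-2H}}\sum_{\rm scenarios}K\,u^{(1-H)(\ell/H-\ell-m)}\ \pk{\vk\MT>\vk\tau^*(u)},
\end{equation}
where $\vk\tau^*(u)$ is independent of $\vk\MT$.
\end{theo}

Let $J=\{j:h_j<b_j\text{ on }[0,\infty)\}$. Every $j\in J$ is slow. Put $\theta=\max_{j\in J}\theta_j$, with $\theta=1$ if $J=\emptyset$, and $\vk\tau^\infty=\lim_{u\to\infty}u^{-\theta}\vk\tau^*(u)\in[0,\infty]^n\setminus\{\vk 0\}$.

\begin{korr}\label{Cor:RV}
If, in Theorem \ref{Thm:Main}, $\vk\MT$ is regularly varying with $\nu$ concentrated on $(0,\infty)^n$, then
$$P(u)\sim e^{-gu^{2-2H}}\sum_{\rm scenarios}K\,\E{\nu((\vk\tau^\infty,\vk\infty])}\,u^{(1-H)(\ell/H-\ell-m)}\ \pk{|\vk\MT|>u^{\theta}},$$
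and all the expectations are positive and finite.
\end{korr}

We now add coordinates with general variance functions. An asymptotic inverse of $\sigma_i$ at infinity is denoted by $\overleftarrow{\sigma_i}$.

\begin{theo}\label{Thm:Gen}
Let Assumption {\bf T} hold and let $\vk X=(\vk X',\vk X'')$, where $\vk X'$, possibly of dimension zero, is as in Theorem \ref{Thm:Main} and is independent of $\vk X''$. Let each coordinate $X_i$ of $\vk X''$ be a continuous centered Gaussian process with stationary increments, $X_i(0)=0$, and $\sigma_i$ regularly varying at infinity with index $H_i\in(0,1)$. Assume that, within $\vk X''$,
\begin{itemize}
\item[(a)] each coordinate with $c_i<0$ satisfies {\bf C} and is independent of all the others;
\item[(b)] the coordinates with $c_i\ge0$ are arbitrarily dependent, but the finite-dimensional distributions of $(X_i(\overleftarrow{\sigma_i}(u)\,\cdot)/u)_{i:c_i=0}$ converge jointly, to those of $(B_i)$, say.
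\end{itemize}
Then $P(u)$ is asymptotic to the right-hand side of \eqref{eq:main}, formed with the scenarios of $\vk X'$ and multiplied by the product of the $\psi_i(a_iu)$ over the coordinates in (a). Here $\vk\tau^*(u)$ is extended, independently, to the coordinates of $\vk X''$ by
$$\tau_i^*(u)=\frac{H_ia_iu}{(1-H_i)|c_i|}\ \ (c_i<0),\qquad\overleftarrow{\sigma_i}(u)\inf\{r:B_i(r)>a_i\}\ \ (c_i=0),\qquad\frac{a_iu}{c_i}\ \ (c_i>0).$$
\end{theo}

\begin{remark}
Take $\vk X=\vk X''$ with independent coordinates, so that (b) is automatic, and $\vk\MT$ as in Corollary \ref{Cor:RV}. Since $\inf\{r:B_i(r)>a_i\}$ has the law of $(a_i/\sup_{[0,1]}B_i)^{1/H_i}$, Lemma \ref{Lem:RV} gives the two formulas of \cite[Theorem 3.1]{JP}. (In the arXiv version, the factor $a_i$ is missing from the entries with $c_i<0$ in the second formula.)

If no drift vanishes, our proofs use Lemma \ref{Lem:T}(i) only for vectors with comparable coordinates. They then apply to every regularly varying $\vk\MT$ with $\nu((0,\infty)^n)>0$. If some drift vanishes and $\nu$ charges a coordinate hyperplane, $\nu$ need not determine the answer. Indeed, take two independent Brownian motions with $c_1=0<c_2$, a Pareto variable $\MT_1$, and $\MT_2$ equal to $\MT_1$ or $\MT_1^\gamma$ according to an independent fair coin. Then $\nu$ does not depend on $\gamma\in(0,1)$, but by \eqref{eq:main} $P(u)$ is asymptotically twice as large for $\gamma>1/2$ as for $\gamma<1/2$.
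\end{remark}

We end the section with two examples.

\begin{example}\label{Ex:two}
Let $n=2$, $\Sigma_{11}=\Sigma_{22}=1$, $\Sigma_{12}=\rho\in(-1,1)$ and $c_1<0=c_2$. Let $\MT_1=\MT_2=\MT$ be regularly varying with index $\alpha$. There is one scenario, with $t^*=Ha_1/((1-H)|c_1|)$ and $h_2(r)=\rho a_1R(r/t^*,1)/(1-H)$. Hence
$$P(u)\sim A\,\psi_1(a_1u)\,\pk{\MT>u^\theta},\qquad0<A<\infty,$$
in the following three regimes.
\begin{itemize}
\item[(i)] If $H\le1/2$ and $\rho a_1\ge(1-H)a_2$, or if $H>1/2$ and $\rho>0$, then $\theta=1$.
\item[(ii)] If $H\le1/2$ and $\rho a_1<(1-H)a_2$, or if $\rho=0$, then $\theta=1/H$ and $A=\E{(\sup_{[0,1]}B_H/d)^{\alpha/H}}$. Here $d=a_2-2\rho a_1$ for $H=1/2$, and $d=a_2-\rho a_1/(2-2H)$ otherwise.
\item[(iii)] If $H>1/2$ and $\rho<0$, then $\theta=2$ and, with $d=|\rho c_1|(t^*)^{2-2H}$,
$$A=\E{\Big(\sup_{0<r\le1}\frac{B_H(r)}{d\,r^{2H-1}}\Big)^{\alpha/(1-H)}}.$$
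\end{itemize}
\end{example}

\begin{example}\label{Ex:bad}
Regularity cannot be dropped. Let $H=1/3$, let $X_1,X_2,B$ be independent standard fBm's, and put $X_3=X_1+X_2+B$. Take $\vk a=-\vk c=(1,1,2)$ and $\vk\MT\equiv\vk\infty$. Then
$$P(u)=v^{3/2+o(1)}e^{-gv^2},$$
whereas for $H=1/3$ only integer powers of $v$ occur in \eqref{eq:main}. The proof is given in Section \ref{Sec:proof}.
\end{example}

\section{Ruin probability of a multi-dimensional Brownian model}

Let $H=1/2$ and $\vk c<\vk0$. The probability that each of the surplus processes $a_iu+|c_i|t-X_i(t)$ becomes negative at some time is
$$Q(u):=\pk{\cap_{i=1}^n\Big(\sup_{t\ge0}(X_i(t)+c_it)>a_iu\Big)}.$$

\begin{theo}\label{Thm:BM}
Let $n$, the positive definite matrix $\Sigma$, $\vk a>\vk0$ and $\vk c<\vk0$ be arbitrary. Let $k\in\{0,\dots,n-1\}$ be the least number of tied indices in a scenario. Then
$$Q(u)\sim\Big(\sum_{{\rm scenarios}:\ m-\ell=k}K\,\pk{\eta_j<\infty\text{ for all }j\notin I}\Big)\,u^{-k/2}e^{-gu},$$
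and every term of the sum is positive. A scenario without tied indices has $K=\pk{\vk X(\vk t^*)\in\vk\mu(\MZ)}$, which equals $1$ if the times $t_i^*$ are distinct.
\end{theo}

\begin{remark}
The case $n=2$, $\vk a=(1,1)$, with unit variances and correlation $\rho$, is the subject of \cite{DJR}. For $|c_1|<|c_2|$ and $\rho=(c_1+c_2)/(2c_2)$, the arXiv version of that paper bounds $Q(u)e^{2|c_2|u}$ asymptotically between $1/2$ and $1$. In this case $I=\{2\}$, and $e_1\ge0$ vanishes only at $t^*=1/|c_2|$. By \eqref{eq:eta}, $\eta_1<\infty$ exactly when the centered normal variable $\xi_1(t^*)+|c_2|Z$ is positive. So $Q(u)\sim\frac12e^{-2|c_2|u}$.
\end{remark}

\section{Proof of main results}\label{Sec:proof}

Let $\tau_j=\inf\{r\ge0:X_j(r)>vb_j(r)\}$. By self-similarity and continuity of paths,
$$P(u)=\E{\oF(u\vk\tau)},$$
where $\oF$ vanishes if one of its arguments is infinite. A quantity is \emph{negligible} if it is $O(v^{-k}e^{-gv^2})$ for every $k$. For an optimal path $\vk h$ put
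$$\delta=\frac{\ln v}v,\qquad U_i=[t_i^*-\delta,t_i^*+\delta],\qquad U=\prod_{i\in I}U_i,\qquad A_{\vk h}=\bigcap_{i\in I}\Big\{\sup_{U_i}(X_i-vb_i)>0\Big\}.$$
Let $\widehat{\vk\tau}$ be $\vk\tau$ with $\tau_i$ replaced by $t_i^*$ for $i\in I$. The hypotheses of Theorem \ref{Thm:Main} are in force in the four lemmas below.

\begin{lem}\label{Lem:loc}
There are finitely many optimal paths. Put $P_0(u)=\sum_{\vk h}\E{\oF(u\widehat{\vk\tau})1_{A_{\vk h}}}$. For every $\vn>0$, $|P(u)-P_0(u)|$ is at most $\vn P_0(u)$ plus a negligible term.
\end{lem}

\proofof{Lemma \ref{Lem:loc}} We regard $\vk X$ as an element of the separable Banach space of continuous $\vk f$ with $\vk f(r)=o(r)$ at infinity, normed by $\|\vk f\|=\sup_r|\vk f(r)|/(1+r)$. By the Gaussian large deviation principle \cite[Section 3.4]{DS}, the rate $\frac12\|\cdot\|_{\mathbb H}^2$ has compact level sets, and $\limsup v^{-2}\ln\pk{\vk X/v\in\mathcal F}$ is at most minus its infimum over $\mathcal F$, for closed $\mathcal F$. The optimal paths are the minimisers of the rate on the closed set
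$$\mathcal A=\{\vk f:\text{ for each }i\in N,\ f_i(r)\ge b_i(r)\text{ for some }r\}.$$

Fix $\vk h$ and $i\in I$. If $h_i(r)\ge b_i(r)$, then replacing $t_i^*$ by $r$ gives another minimiser of $g_N$ with the same path, so $r=t_i^*$. Consequently, given a small $\vn_0>0$, there is an open ball $\mathcal B_{\vk h}$ around $\vk h$ whose elements satisfy $f_i(r)<b_i(r)$ for $|r-t_i^*|>\vn_0$, $i\in I$, and $f_j<b_j$ on $[0,c]$ for all $j$. By {\bf R1}, $\vk h$ is the only minimiser of the rate on the closed set
$$\mathcal A_{\vk h}=\{\vk f:\text{ for each }i\in I,\ f_i(r)\ge b_i(r)\text{ for some }r\text{ with }|r-t_i^*|\le\vn_0\}\supset\mathcal A\cap\mathcal B_{\vk h}.$$
So the optimal paths are isolated, and by compactness they are finite in number. We take the balls disjoint. By the large deviation bound, the events $\{\vk X/v\in\mathcal A\setminus\bigcup\mathcal B_{\vk h}\}$ and $A_{\vk h}\cap\{\vk X/v\notin\mathcal B_{\vk h}\}$ have negligible probability.

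For any $Q\subset\vk t^*+[-\vn_0,\vn_0]^I$ we have
\begin{equation}\label{eq:crude}
\pk{\exists\,\vk t\in Q:\vk X(\vk t)\ge v\vk b(\vk t)}\le v^C\exp\big(-v^2\inf\nolimits_Qg_I\big).
\end{equation}
Indeed, cover $Q$ by $v^C$ cubes of side $v^{-3/H}$ centered in $Q$. By the Borell--TIS inequality, a coordinate of $\vk X(\vk t)-v\vk b(\vk t)$ oscillates by more than $1/v$ on a given cube with probability at most $Ce^{-cv^4}$. At a center $\vk t$, the exponential Chebyshev inequality gives $\pk{\vk X(\vk t)\ge v\vk b(\vk t)-\vk1/v}\le Ce^{-v^2g_I(\vk t)}$.

By \eqref{eq:crude} and {\bf R1}, the event $\{\vk\tau<\vk\infty,\ \vk X/v\in\mathcal B_{\vk h}\}\setminus A_{\vk h}$ has probability at most $v^Ce^{-gv^2-c\ln^2v}$. Finally, on $A_{\vk h}\cap\{\vk X/v\in\mathcal B_{\vk h}\}$ all $\tau_j$ are at least $c$, and $|\tau_i-t_i^*|\le\vn_0$ for $i\in I$. By Lemma \ref{Lem:T}(i), $|\oF(u\vk\tau)-\oF(u\widehat{\vk\tau})|\le\vn\oF(u\widehat{\vk\tau})$ on this event if $\vn_0$ is small and $u$ is large. \QED

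From now on fix a scenario, write $\phi(\vk t)=\phi(\vk\lambda,\vk t)$, and parametrise $\vk t\in\vk t^*+\mathcal C$ as
\begin{equation}\label{eq:t}
\vk t=\vk t^*+\vk z/v+\vk s/v^{1/H},\qquad\vk z\in\MZ,\ \vk s\in\MS .
\end{equation}
For $\vk t\in U$ we have $|\vk z|/v+|\vk s|/v^{1/H}\le C|\vk t-\vk t^*|\le C\delta$. Near $\vk t^*$,
\begin{equation}\label{eq:split}
\phi(\vk t^*+\vk x)=g+D(\vk x)+\phi_0(\vk x),\qquad g_I(\vk t)=\phi(\vk t)+\tfrac12\vk e(\vk t)^\top\Gamma(\vk t)^{-1}\vk e(\vk t),
\end{equation}
where $\phi_0$ is smooth, $\phi_0(\vk0)=0$, and $\phi_0\equiv0$ if $H=1/2$. The second identity holds because the maximiser in $g_I$ stays positive.

\begin{lem}\label{Lem:exp}
The function $D$ is non-negative and homogeneous of degree $2H$, and $c|\vk s|^{2H}\le D(\vk z+\vk s)=D(\vk s)\le C|\vk s|^{2H}$ for $\vk z\in\MZ$, $\vk s\in\MS$. Moreover $\nabla\phi_0(\vk0)$ is orthogonal to $\MZ$, and uniformly in $|\vk x|,|\vk x'|\le C\delta$,
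\begin{equation}\label{eq:phi0}
v^2|\phi_0(\vk x)-\phi_0(\vk x')|\le o(1)\big(1+v^2|\vk x-\vk x'|^{2H}\big).
\end{equation}
Consequently, for $\vk t\in U$ as in \eqref{eq:t},
\begin{equation}\label{eq:lower}
v^2(\phi(\vk t)-g)\ge c|\vk s|^{2H}-C|\vk z|^2-1,\qquad v^2(g_I(\vk t)-g)\ge c|\vk z|^2 .
\end{equation}
For fixed $(\vk z,\vk s)$ we have $v\vk e(\vk t)\to\vk\mu(\vk z)$ and $v^2(g_I(\vk t)-g)\to D(\vk s)+q(\vk z)$.
\end{lem}

\proofof{Lemma \ref{Lem:exp}} The claims on $D$ follow from {\bf R2} if $H\ne1/2$, and from \eqref{eq:DBM} below if $H=1/2$. If $H<1/2$, then $\MZ$ is a linear space along which $D=0$ and $\vk e$ is smooth. So {\bf R1} and \eqref{eq:split} give the orthogonality, and \eqref{eq:phi0} follows from $|\vk x-\vk x'|\le C\delta^{1-2H}|\vk x-\vk x'|^{2H}$. If $H>1/2$, then $D(\vk x)=o(|\vk x|)$ and $\vk e(\vk t^*+\vk x)=O(|\vk x|)$, so {\bf R1} gives $\nabla\phi_0(\vk0)=\vk0$. The left side of \eqref{eq:phi0} is then at most $Cv^{1-1/H}\ln v\cdot v^{1/H}|\vk x-\vk x'|$, which proves \eqref{eq:phi0}. The remaining claims follow from \eqref{eq:split}, {\bf R1}, and the fact that a fixed $\vk s$ changes $\vk e(\vk t)$ by $O(v^{-2}+v^{-1/H})=o(1/v)$. \QED

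Tilting by $e^{v\vk\lambda^\top\vk X(\vk t)}$ turns $X_j-vb_j$ into $Y_j:=X_j-ve_j(\cdot\,;\vk t)$. Accordingly, put $\tau_i^{\vk t}=t_i^*$ for $i\in I$, and for $j\notin I$ put
$$\tau_j^{\vk t}=\inf\{r\ge0:Y_j(r)>0\},\qquad\tau_{j,L}^{\vk t}=\inf\{r\ge L:Y_j(r)>0\},$$
where $L$ is a large constant. For slow $j$ let $\Lambda_j=u^{\theta_j-1}$, so that $\Lambda_j^{H-p_j}=v$, and let $\vk X^{\Lambda}=\Lambda^{-H}\vk X(\Lambda\,\cdot)$. Let $w_j(u)=u^{\theta_j}$ for $j\in J$, and $w_j(u)=u$ otherwise.

We shall use the following decomposition. By the spectral representation of fBm, $\chi\vk y\in\mathbb H$ for all $\vk y\in\R^n$ and $\chi\in C_c^\infty(0,\infty)$. Take $\chi=1$ near all the $t_i^*$. Expanding $\vk X$ in an orthonormal basis of $\mathbb H$ that begins with a basis of $\chi\R^I$, we get
\begin{equation}\label{eq:dec}
\vk X=\vk X^\circ+\chi\vk V .
\end{equation}
Here $\vk V\in\R^I$ is independent of $\vk X^\circ$ and has a centered Gaussian density $f$, and $X_j=X_j^\circ$ for $j\notin I$. The density of $\vk X(\vk t)$, $\vk t\in U$, is $\varphi_{\vk t}(\vk y)=\E{f(\vk y-\vk X^\circ(\vk t))}$. Given $\vk X(\vk t^*)=\vk y$, the law of $\vk X^\circ$ has the positive density
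\begin{equation}\label{eq:cond}
f(\vk y-\vk X^\circ(\vk t^*))/\varphi_{\vk t^*}(\vk y)
\end{equation}
with respect to its unconditional law. In particular, part (i) of the next lemma also holds for $\vk\xi$.

\begin{lem}\label{Lem:pass}
Let $j\notin I$. In (i) and (ii), $\vk t$ is given by \eqref{eq:t} with $(\vk z,\vk s)$ fixed.
\begin{itemize}
\item[(i)] Almost surely $\tau_j^{\vk t}$ tends to a limit $\eta_j(\vk z,\vk X)\in[c,\infty]$ that does not depend on $\vk s$. The limit is a.s.\ finite unless $c_j<0$ or $j$ is slow. It is infinite for $j\in J$, and with positive probability it is finite for all $j\notin I\cup J$.
\item[(ii)] If $c_j<0$, then $\pk{\tau_{j,L}^{\vk t}<\infty}\to0$. If $j$ is slow, then in probability
$$\tau_{j,L}^{\vk t}/\Lambda_j-\inf\{r>0:X_j^{\Lambda_j}(r)>d_jr^{p_j}\}\to0 .$$
Also $\zeta_j<\infty$ a.s., and $1/\zeta_j$ has moments of all orders.
\item[(iii)] For every $k$, uniformly in $\vk t\in U$ and $0<x\le1$,
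\begin{equation}\label{eq:small}
\pk{u\tau_j^{\vk t}\le xw_j(u)}\le C(x^k+u^{-k}).
\end{equation}
\end{itemize}
\end{lem}

\proofof{Lemma \ref{Lem:pass}} (i) The term $\vk s$ changes $ve_j(\cdot\,;\vk t)$ by $o(1)$, locally uniformly, and will not affect the limits. So let $\omega^v(r)=-ve_j(r;\vk t^*+\vk z/v)$. We claim that for $r_0<r_j^0$ the limit
$$\omega_j(r_0)=\lim_{\vn\downarrow0}\lim_{v\to\infty}\sup_{|r-r_0|\le\vn}\omega^v(r)$$
exists, and is finite if $e_j(r_0)=0$. It is clearly $-\infty$ if $e_j(r_0)>0$. Let $e_j(r_0)=0$, so that $r_0$ is a local minimum of $e_j$. There are three cases.

If $r_0$ is none of the $t_i^*$, or if $H>1/2$, then uniformly near $r_0$
$$\omega^v(r)=-ve_j(r)+\sum_i\Sigma_{ji}\lambda_iz_i\,\partial_tR(r,t_i^*)+o(1).$$
The sum is continuous in $r$, and $\omega_j(r_0)$ is its value at $r_0$.

If $r_0=t_i^*$ and $H=1/2$, then for small $\vn$ and $|y|\le\vn v$, $\omega^v(r_0+y/v)$ is a piecewise linear function of $y$ that does not depend on $v$. Its outer slopes are the one-sided slopes of $-e_j$ at $r_0$. It therefore has a finite maximum, which is $\omega_j(r_0)$.

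If $r_0=t_i^*$ and $H<1/2$, then $\vk z$ is constant on the cluster of $i$, and
$$e_j(r;\vk t^*+\vk z/v)=\beta|r-r_0-z_i/v|^{2H}+E(r,1/v),$$
with $E$ smooth near $(r_0,0)$ and $E(r_0,0)=0$. Here $\beta\ge0$, because $r_0$ is a local minimum. If $\beta=0$ we argue as in the first case. If $\beta>0$, the cusp dominates $E$, so the supremum is attained at $r_0+z_i/v$, where $\omega^v=-vE(r_0+z_i/v,1/v)$ converges. This proves the claim.

Let $r_1<r_j^0$ differ from the $t_i^*$. By compactness and the continuity of $X_j$,
$$\sup_{[0,r_1]}Y_j\to\sup\{X_j(r)+\omega_j(r):r\le r_1,\ e_j(r)=0\}.$$
The limit is a.s.\ non-zero. Indeed, decomposing $X_j$ as in \eqref{eq:dec}, with $\chi=1$ on the zeros of $e_j$ in $[0,r_1]$, exhibits an independent normal summand. For $r_1>r_j^0$ the supremum tends to $+\infty$. Hence a.s.
\begin{equation}\label{eq:eta}
\tau_j^{\vk t}\to\eta_j(\vk z,\vk X)=\min\Big(r_j^0,\ \inf\{r<r_j^0:e_j(r)=0,\ X_j(r)+\omega_j(r)>0\}\Big).
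\end{equation}
This is at least the first zero of $e_j$. Suppose that $r_j^0=\infty$, $c_j\geq0$ and $j$ is not slow. Then $e_j=0$ near infinity, where $\omega_j(r)=O(r^{(2H-1)_+})=o(r^H)$, so the limit is finite by the law of the iterated logarithm. For the last assertion, choose a zero $r_j$ of $e_j$ for each $j\notin I\cup J$, and note that the Gaussian vector $(X_j(r_j))_j$ is non-degenerate.

(ii) If $c_j<0$, then $e_j(r;\vk t)\ge cr$ for $r\ge L$, which gives the first claim. Let $j$ be slow, and write $p=p_j$ and $p'=(2H-1)_+$, so that $p\le p'<H$. For $\vk t\in U$ and $r\ge L$ we have $|e_j(r;\vk t)-e_j(r)|\le C\delta r^{p'}$, and $\delta\Lambda_j^{p'-p}=\Lambda_j^{p'-H}\ln v\to0$. So for each $x_0>1$ and all large $v$,
\begin{equation}\label{eq:ratio}
e_j(r;\vk t)/(d_jr^p)\ge1/2\qquad\text{on }[L,x_0\Lambda_j],
\end{equation}
and this ratio tends to $1$ uniformly on $[\Lambda_j/x_0,x_0\Lambda_j]$.

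The variable $M(x)=\sup_{0<r\le x}X_j^{\Lambda_j}(r)/r^p$ has the law of $x^{H-p}M(1)$. This law does not depend on $u$, and $M(1)$ is a.s.\ positive with a Gaussian tail. Hence $\zeta_j$ has the law of $(d_j/M(1))^{1/(H-p)}$, which gives the claims on $\zeta_j$. By \eqref{eq:ratio}, a crossing in $[L,\Lambda_j/x_0]$ has probability at most $\pk{M(1/x_0)>d_j/2}$, which is small for large $x_0$. Also $\pk{M(x)=d_j}=0$ for all but countably many $x$. For these $x$, the symmetric difference of $\{\tau_{j,L}^{\vk t}\le x\Lambda_j\}$ and $\{M(x)>d_j\}$ therefore has probability tending to $0$. This proves (ii).

(iii) For all $j$ we have $e_j(\cdot\,;\vk t)\ge c$ on $[0,c]$, so $\pk{\tau_j^{\vk t}<c}\le Ce^{-cv^2}$. This suffices for $j\notin J$. For $j\in J$ we have $e_j(\cdot\,;\vk t)\ge c$ on $[0,L]$, and by \eqref{eq:ratio} the probability in \eqref{eq:small} is at most $Ce^{-cv^2}+\pk{M(x)\ge d_j/2}$. \QED

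For $i\in I$, $\vk t\in U$ and $r\in v^{1/H}(U_i-t_i)$ define
$$W_i^{\vk t}(r)=v\lambda_i\big(Y_i(t_i+r/v^{1/H})-Y_i(t_i)\big),\qquad\Theta^{\vk t}=\prod_{i\in I}\frac{\sup e^{W_i^{\vk t}}}{\int e^{W_i^{\vk t}(r)}dr},\qquad\Delta_i=\sup_{U_i}Y_i-Y_i(t_i).$$
Since $\chi=1$ on the $U_i$, these are functions of $\vk X^\circ$ alone.

\begin{lem}\label{Lem:theta}
For all $k,\vn>0$ and all large $v$, uniformly in $\vk t\in U$ of the form \eqref{eq:t},
\begin{equation}\label{eq:mom}
\E{(\Theta^{\vk t})^k}+\E{e^{k|\vk\Delta|^2}}\le Ce^{\vn|\vk s|^{2H}}.
\end{equation}
Fix $\vk s$, and fix $\vk z$ in the relative interior of $\MZ$. Then $\vk\Delta\to\vk0$ in probability, and $\Theta^{\vk t}$ converges in law to $\Theta_{\vk s}\in(0,\infty)$. Moreover $\Theta^{\vk t}$, $\vk X$ and the distinct processes $\vk X^{\Lambda_j}$ are asymptotically independent.
\end{lem}

\proofof{Lemma \ref{Lem:theta}} The centered part of $W_i^{\vk t}$ is an fBm with variance $\lambda_i^2\Sigma_{ii}|r|^{2H}$. Let $\vk t'$ be $\vk t$ with $t_i$ increased by $r/v^{1/H}$. By the Cameron--Martin formula, $\E{e^{W_i^{\vk t}(r)}}=e^{-v^2(\phi(\vk t')-\phi(\vk t))}$. So, by $D\ge0$ and \eqref{eq:phi0},
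\begin{equation}\label{eq:mean}
\E{W_i^{\vk t}(r)}=-\tfrac12\lambda_i^2\Sigma_{ii}|r|^{2H}-v^2(\phi(\vk t')-\phi(\vk t))\le-c|r|^{2H}+C(1+|\vk s|^{2H}).
\end{equation}
Let $Q$ be a unit interval in the domain that contains $r$. The identity in \eqref{eq:mean} shows that the mean oscillates on $Q$ by at most $C(1+|r|+|\vk s|)^{(2H-1)_+}$. The Borell--TIS inequality gives
\begin{equation}\label{eq:tail}
\pk{\sup\nolimits_QW_i^{\vk t}\ge-c|r|^{2H}}\le Ce^{-c|r|^{2H}}\qquad\text{if }|r|\ge C(1+|\vk s|).
\end{equation}
Cover the domain by unit intervals contained in it, with overlap at most two. If the maximum of $W_i^{\vk t}$ lies in $Q$, then $\sup_QW_i^{\vk t}\ge0$ and the $i$th factor of $\Theta^{\vk t}$ is at most $\exp(\osc_QW_i^{\vk t})$. The $k$th moment of this factor is therefore at most
$$\sum_Q\pk{\sup\nolimits_QW_i^{\vk t}\ge0}^{1/2}\,\E{e^{2k\osc_QW_i^{\vk t}}}^{1/2}\le C(1+|\vk s|)\exp\big(C(1+|\vk s|)^{(2H-1)_+}\big).$$
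H\"older's inequality gives the bound for $\Theta^{\vk t}$. By \eqref{eq:mean},
$$0\le\Delta_i\le\osc_{U_i}X_i+C(1+|\vk s|^{2H})/v .$$
The first term is distributed as $\delta^H$ times a fixed variable with a Gaussian tail. The square of the second is $o(1)(1+|\vk s|^{2H})$, because $|\vk s|^{2H}\le Cv^2\delta^{2H}$. This proves both claims on $\vk\Delta$.

Now fix $(\vk z,\vk s)$. The mean of $W_i^{\vk t}$ converges locally uniformly to that of $W_i$. For $H\ne1/2$ this follows from \eqref{eq:mean} and \eqref{eq:phi0}. For $H=1/2$ it follows from $R(r,t)=\min(r,t)$, since different groups are at distance at least $c/v$. The centered parts are increments of the processes $v(\vk X(t_G+\cdot/v^{1/H})-\vk X(t_G))$, where $t_G=t_i^*+z_i/v$ for $i\in G$.

These processes, $\vk X$ and the $\vk X^{\Lambda_j}$ are jointly Gaussian, and each is a correlated fBm. The correlation of two increments of an fBm tends to $0$ when the ratio of their lengths tends to $0$, and also when their distance is of larger order than their lengths. So the cross-covariances tend to $0$, and the processes converge jointly to independent copies. By \eqref{eq:tail}, large values of $|r|$ contribute uniformly little to the suprema and the integrals, which gives the convergence of $\Theta^{\vk t}$. \QED

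\proofof{Theorem \ref{Thm:Main}} \emph{Step 1: change of measure.} Fix $\vk h$, and insert into $\E{\oF(u\widehat{\vk\tau})1_{A_{\vk h}}}$ the identity
$$1=\int_U\prod_{i\in I}\frac{e^{v\lambda_i(X_i(t_i)-vb_i(t_i))}}{\int_{U_i}e^{v\lambda_i(X_i(r)-vb_i(r))}dr}\,d\vk t .$$
With $S_i=\sup_{U_i}Y_i$, the Cameron--Martin formula gives
\begin{equation}\label{eq:SY}
\E{\oF(u\widehat{\vk\tau})1_{A_{\vk h}}}=v^{m/H}\int_Ue^{-v^2\phi(\vk t)}\,\E{\oF(u\vk\tau^{\vk t})\,\Theta^{\vk t}e^{-v\vk\lambda^\top\vk S}1_{\{\vk S>\vk0\}}}d\vk t .
\end{equation}
Here $\vk S=\vk V+\vk X^\circ(\vk t)-v\vk e(\vk t)+\vk\Delta$, and $\vk\tau^{\vk t},\Theta^{\vk t},\vk\Delta$ are functions of $\vk X^\circ$. We integrate out $\vk V$ and substitute $\vk y=v\vk S$. The cones $\mathcal C$ of the scenarios with path $\vk h$ partition $\R^I$ up to null sets, and $d\vk t=v^{-\ell-(m-\ell)/H}d\vk z\,d\vk s$. So one scenario contributes to $P_0(u)$ the amount
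\begin{equation}\label{eq:contr}
v^{\ell/H-\ell-m}e^{-gv^2}\,\oF(\vk w(u))\int_{\MZ}\int_{\MS}1_{\{\vk t\in U\}}\,\Xi_u(\vk z,\vk s)\,d\vk s\,d\vk z,
\end{equation}
where, with $F_u=\oF(u\vk\tau^{\vk t})/\oF(\vk w(u))$,
\begin{equation}\label{eq:Xi}
\Xi_u(\vk z,\vk s)=e^{-v^2(\phi(\vk t)-g)}\int_{\vk y>\vk0}e^{-\vk\lambda^\top\vk y}\,\E{F_u\Theta^{\vk t}f\big(v\vk e(\vk t)-\vk X^\circ(\vk t)-\vk\Delta+\vk y/v\big)}d\vk y .
\end{equation}

\emph{Step 2: domination.} By \eqref{eq:small} and Lemma \ref{Lem:T}(ii), every moment of $F_u$ is bounded, uniformly in $\vk t\in U$ and large $u$. For $0<\vn<1$ we have $f(\vk x+\vk x')\le Cf(\vk x)^{1-\vn}e^{C|\vk x'|^2}$. So for $|\vk y|\le v$ and any $\vn'>0$, H\"older's inequality, \eqref{eq:mom} and \eqref{eq:split} bound the expectation in \eqref{eq:Xi} by
$$Ce^{\vn'|\vk s|^{2H}}\varphi_{\vk t}(v\vk e(\vk t))^{1-\vn}\le C\exp\big(\vn'|\vk s|^{2H}-(1-\vn)v^2(g_I(\vk t)-\phi(\vk t))\big).$$
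This part of $\Xi_u$ is thus at most
$$C\exp\big(\vn'|\vk s|^{2H}-\vn v^2(\phi(\vk t)-g)-(1-\vn)v^2(g_I(\vk t)-g)\big).$$
We apply \eqref{eq:lower}, choosing first $\vn$ and then $\vn'$ small. The part $|\vk y|>v$ is at most $C\exp(-cv+C|\vk z|^2-c|\vk s|^{2H})$, since $f$ is bounded, and here $|\vk z|\le C\ln v$. Altogether
\begin{equation}\label{eq:dom}
\Xi_u(\vk z,\vk s)\le Ce^{-c|\vk z|^2-c|\vk s|^{2H}},\qquad\vk t\in U .
\end{equation}
By Fatou's lemma, $\E{\Theta_{\vk s}}\le Ce^{\vn'|\vk s|^{2H}}$ for every $\vn'>0$. As $q(\vk z)\ge c|\vk z|^2$ and $D(\vk s)\ge c|\vk s|^{2H}$, we get $0<K<\infty$.

\emph{Step 3: the limit.} Put $F_u^*=\oF(\vk\tau^*(u))/\oF(\vk w(u))$. By Lemmas \ref{Lem:pass} and \ref{Lem:T}(ii),
\begin{equation}\label{eq:Fstar}
F_u^*\le C\max\big(1,\max\nolimits_j1/\zeta_j\big)^C,\qquad\E{F_u^*}\ge c .
\end{equation}
The lower bound holds because $\vk\tau^*(u)\le C\vk w(u)$ on an event of positive probability that does not depend on $u$.

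Fix $\vk s$, and $\vk z$ in the relative interior of $\MZ$. The laws of $\vk X$ and $\vk X^{\Lambda_j}$ do not depend on $u$, so the asymptotic independence in Lemma \ref{Lem:theta} extends to measurable functions of these processes. By Lemmas \ref{Lem:pass} and \ref{Lem:theta}, we have the convergence in law
$$\Big(\Theta^{\vk t},\ \vk X^\circ(\vk t)+\vk\Delta,\ (\tau_j^{\vk t})_{j\notin I},\ (\tau_{j,L}^{\vk t}/\Lambda_j)_{j\ \rm slow}\Big)\to\Big(\Theta_{\vk s},\ \vk X^\circ(\vk t^*),\ (\eta_j(\vk z,\vk X))_j,\ (\zeta_j)_j\Big),$$
with $\Theta_{\vk s}$, $\vk X$ and $(\zeta_j)$ independent. Also $1_{\{\tau_{j,L}^{\vk t}<\infty\}}\to0$ in probability for $j\in N\setminus I$. Along any sequence $u\to\infty$, Skorokhod's theorem lets us take all this convergence to be almost sure.

Form $\vk\tau^*(u)$ from the limit variables. Since $\tau_j^{\vk t}=\tau_{j,L}^{\vk t}$ once $\tau_j^{\vk t}>L$, for each $j$ either $u\tau_j^{\vk t}/\tau_j^*(u)\to1$ or both times are eventually infinite. Lemma \ref{Lem:T}(i) and the first bound in \eqref{eq:Fstar} give $F_u-F_u^*\to0$ a.s. The moment bounds provide uniform integrability. By Lemma \ref{Lem:exp} and \eqref{eq:cond}, we obtain
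$$\Xi_u(\vk z,\vk s)-\frac{e^{-D(\vk s)-q(\vk z)}\,\E{\Theta_{\vk s}}}{\lambda_1\cdots\lambda_m\sqrt{(2\pi)^m\det\Gamma(\vk t^*)}}\,\E{F_u^*\mid\vk Z=\vk z}\to0 .$$
Both terms have integrable bounds, by Step 2 and \eqref{eq:Fstar}. Hence the double integral in \eqref{eq:contr} equals $K\E{F_u^*}+o(1)\sim K\E{F_u^*}$, and \eqref{eq:contr} is asymptotic to the corresponding term of \eqref{eq:main}. As $\oF(\vk w(u))\ge u^{-C}$, negligible terms are of smaller order. Lemma \ref{Lem:loc} completes the proof. \QED

\proofof{Corollary \ref{Cor:RV}} By Lemma \ref{Lem:RV}, $\oF(\vk\tau^*(u))/\pk{|\vk\MT|>u^\theta}\to\nu((\vk\tau^\infty,\vk\infty])$ a.s., and $\oF(\vk w(u))/\pk{|\vk\MT|>u^\theta}$ has a positive finite limit. The claim follows from \eqref{eq:Fstar} and dominated convergence. \QED

\proofof{Theorem \ref{Thm:Gen}} Let $T_i=\inf\{t:X_i(t)+c_it>a_iu\}$ for the coordinates of $\vk X''$. We condition on $T_i<\infty$ for those with $c_i<0$. This produces the factor $\prod\psi_i(a_iu)$ and leaves the law of the other coordinates unchanged. Let $w_i(u)=\overleftarrow{\sigma_i}(u)$ if $c_i=0$, and $w_i(u)=u$ otherwise. We claim that the $T_i/w_i(u)$ converge jointly in law to the variables $\tau_i^*(u)/w_i(u)$, which do not depend on $u$, and that \eqref{eq:small} holds with $T_i$ in place of $u\tau_i^{\vk t}$.

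For $c_i<0$ this is Proposition \ref{Prop:JP}. Let $c_i\ge0$, and consider $X_i(t\,\cdot)/\sigma_i(t)$ on $[0,1]$ for large $t$. Interpolating $X_i$ linearly between the integers changes this process by $O(\sqrt{\ln t}/\sigma_i(t))$ in supremum norm, in every $L^k$, by the Borell--TIS inequality. By Potter's bounds \cite[Theorem 1.5.6]{BGT}, the increments of the interpolated process have standard deviation at most $C|r-r'|^{H_i/2}$. Kolmogorov's criterion now gives tightness, and
$$\E{\sup\nolimits_{[0,t]}|X_i|^k}\le C\sigma_i(t)^k\qquad\text{for every }k .$$
As $\sigma_i(u)\le u^{1-c}$, this proves the claim for $c_i>0$. For $c_i=0$, tightness and (b) give joint functional convergence. Each $B_i$ is an fBm, and $\sup_{[0,x]}B_i\ne a_i$ a.s.\ for all but countably many $x$, by scaling. So the passage times converge jointly. Markov's inequality and Potter's bounds give $\pk{T_i\le xw_i(u)}\le Cx^{kH_i/2}$ for $u^{-1/2}\le x\le1$, and smaller $x$ are covered by monotonicity. The claim follows.

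Now append the $T_i$ to $u\vk\tau$, $u\widehat{\vk\tau}$ and $u\vk\tau^{\vk t}$. They are independent of $\vk X'$, so the change of measure does not affect them. They exceed $\sqrt u$ outside an event of probability $O(u^{-k})$ for every $k$, whose contribution is negligible by \eqref{eq:crude}. Thus Lemma \ref{Lem:loc} remains true. In the proof of Theorem \ref{Thm:Main}, the bound \eqref{eq:small} for $T_i$ supplies the moments needed in Step 2 and in \eqref{eq:Fstar}, and the convergence of $T_i/w_i(u)$ is all that Step 3 requires. \QED

\proofof{Example \ref{Ex:bad}} We use the notation of the one-dimensional problem with $b(r)=1+r$, whose optimal path $h$ is regular, with value $g_1$. The path $(h,h,2h)$ is optimal for the first two constraints and satisfies the third, so $g=2g_1$. As in Lemma \ref{Lem:loc}, we may require $X_1$ and $X_2$ to cross within $U$. Applying the change of measure \eqref{eq:SY} to each of them gives, up to a negligible term,
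$$P(u)=v^4e^{-gv^2}\int_{U^2}\E{1_\mathcal{E}\,\Pi_1\Pi_2}d\vk t,\qquad\Pi_i=v\,e^{-v^2(\phi(t_i)-g_1)}\Theta^{t_i}e^{-v\lambda S_i}1_{\{S_i>0\}}.$$
Here $\mathcal E=\{\sup(Y_1+Y_2+B)>0\}$, $Y_i=X_i-ve(\cdot\,;t_i)$, and $\Pi_1,\Pi_2,B$ are independent. By \eqref{eq:dom}, $\E{\Pi_i}\le C$.

Near $(t^*,t^*)$, $e(r;t)$ is $\frac\lambda2|r-t|^{2/3}$ plus a smooth function that vanishes at $(t^*,t^*)$. Also $e(r;t^*)>0$ for $r\ne t^*$. Hence, for $t\in U$ and $r\ge0$,
\begin{equation}\label{eq:cusp}
e(r;t)\ge c(1+r)\min(|r-t|^{2/3},1)-C|t-t^*| .
\end{equation}
If $|t_1-t_2|\ge v^{-3/2}\ln^3v$, then \eqref{eq:cusp} and the Borell--TIS inequality give $\pk{\mathcal E}\le e^{-c\ln^4v}$, while $\E{\Pi_i^2}\le e^{C\ln^2v}$. So these $\vk t$ are negligible. The rest of $U^2$ has area at most $Cv^{-5/2}\ln^4v$, which gives the upper bound.

For the lower bound let $|t_1-t^*|\le1/v$ and $|t_2-t_1|\le v^{-3/2}$. Then $ve(\cdot\,;t_i)\ge-C$ and $ve(t_1;t_i)\le C$. Let $O_i=\{\osc_UX_i\le1\}$. On $O_i\cap\{S_i>0\}$ we have $Y_i(t_1)\ge-C$. So $\mathcal E$ occurs if these two events occur and $B(t_1)>2C$. The event $O_i$ depends only on $X_i^\circ$ and has probability tending to $1$. The variables $1/\Theta^{t_i}$, $\Delta_i$ and $X_i^\circ(t_i)$ are tight, by \eqref{eq:mean} and \eqref{eq:tail}. Integrating out $V$ as in \eqref{eq:Xi} therefore gives $\E{\Pi_i1_{O_i}}\ge c$. Thus the integrand is at least $c$ on a set of area $4v^{-5/2}$. \QED

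\section{Proofs of Proposition \ref{Prop:reg} and Theorem \ref{Thm:BM}}

Let $\vk t^0$ minimise $g_N$, and let $\vk\lambda(\vk t)$ be the maximiser in $g_N(\vk t)$. Since $\phi(\vk\lambda(\vk t),\vk t^0)\le g$,
\begin{equation}\label{eq:Dan}
0\le g_N(\vk t)-g\le\phi(\vk\lambda(\vk t),\vk t)-\phi(\vk\lambda(\vk t),\vk t^0).
\end{equation}
As $\vk\lambda(\cdot)$ is continuous, $\phi(\vk\lambda(\vk t^0),\cdot)$ has a non-negative one-sided derivative at $\vk t^0$ in every direction in which $\Gamma$ has a finite one-sided derivative.

\medskip
\proofof{Proposition \ref{Prop:reg}} (i) Let $H=1/2$ and fix a scenario. For small $\vk x\in\mathcal C$,
$$D(\vk x)=-\sum_{k=1}^m\kappa_k(x_k-x_{k-1}),\qquad\big(\vk e(\vk t^*+\vk x)\big)_i=-\sum_{k=1}^i(x_k-x_{k-1})\Big(c_i+\sum_{l=k}^m\Sigma_{il}\lambda_l\Big).$$
By \eqref{eq:Dan}, $D\ge0$. Hence $\kappa_k\le0$ for all $k$, and $\kappa_k=0$ whenever the $k$th increment can have either sign. So $\kappa_k=0$ for all untied $k$, and
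\begin{equation}\label{eq:DBM}
D(\vk x)=\sum_{k\ \rm tied}|\kappa_k|(x_k-x_{k-1}),\qquad\vk x\in\mathcal C .
\end{equation}
The map from the increments to $-\vk e$ is triangular. With $\kappa_{m+1}=0$, its $i$th diagonal entry is
\begin{equation}\label{eq:diag}
c_i+\sum_{l=i}^m\Sigma_{il}\lambda_l=\frac{\kappa_i-\kappa_{i+1}}{\lambda_i}+\frac{\lambda_i\Sigma_{ii}}2,
\end{equation}
which is positive for untied $i$. If $D(\vk x)=0$ and $\vk e(\vk t^*+\vk x)=\vk0$, then the tied increments vanish by \eqref{eq:DBM}, and the others vanish by induction. By homogeneity, $D(\vk x)+|\vk e(\vk t^*+\vk x)|\ge c|\vk x|$ for small $\vk x\in\mathcal C$. The identities \eqref{eq:split} do not require regularity, and finitely many cones $\mathcal C$ cover $\R^I$. So {\bf R1} follows.

(ii) The function $(a_i+|c_i|t)^2/t^{2H}$ has a unique minimum, which is non-degenerate, and {\bf R2} is void.

(iii) Let $H\ne1/2$. There are finitely many choices of a non-empty $I\subset N$ and of an ordered partition $G_1,\dots,G_\ell$ of $I$ into clusters, so we fix one. For $\vk\lambda\in(0,\infty)^I$ and $0<y_1<\dots<y_\ell$, let $\Phi(\vk\lambda,\vk y)=\phi(\vk\lambda,\vk t)$, where $t_i=y_k$ for $i\in G_k$. This function is smooth. Let
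$$\mathcal V=\{(\vk\lambda,\vk y,\vk a_I,\vk c_I):\nabla_{\vk\lambda,\vk y}\Phi=\vk0\},\qquad\vk a_I,\vk c_I\in\R^I .$$
For given $(\vk\lambda,\vk y)$, the equations prescribe the $\ell$ sums $\sum_{i\in G_k}\lambda_ic_i$ and then determine $\vk a_I$. So $\mathcal V$ is a smooth manifold of dimension $2m$, with affine fibres of dimension $m-\ell$ over $(\vk\lambda,\vk y)$. The projection $\pi:\mathcal V\to\R^{2m}$ onto $(\vk a_I,\vk c_I)$ is smooth, and hence maps null sets to null sets. An optimal path with the given clusters defines a point of $\mathcal V$. To see this, apply \eqref{eq:Dan} while moving together, in either direction, all coordinates of $\vk t^0$ that equal $y_k$.

By Sard's theorem we may assume that $(\vk a_I,\vk c_I)$ is a regular value of $\pi$. The kernel of $d\pi$ is that of the Hessian of $\Phi$. So all critical points of $\Phi$ are non-degenerate, and there are at most countably many. Each defines a path \eqref{eq:h}. By Fubini's theorem we may also assume that $a_j\ne\sup_r(h_j(r)+c_jr)$ for all these paths and all $j\in N\setminus I$. An optimal path then strictly exceeds $b_j$ somewhere, for each $j\in N\setminus I$, and so do all nearby paths. Hence $\vk t^*$ is a local minimiser of $g_I$. The Hessian of $g_I$ in $\vk y$ is a Schur complement in the Hessian of $\Phi$. It is thus non-singular, and therefore positive definite.

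Let $H>1/2$. Then $g_I$ is continuously differentiable, so $\partial\phi/\partial t_i=0$ for every $i\in I$. These equations determine $\vk c_I$ from $(\vk\lambda,\vk y)$. If $\ell<m$, they define a null subset of $\mathcal V$, whose projection we discard. If $\ell=m$, then {\bf R2} is void and {\bf R1} has just been proved.

Let $H<1/2$, and write $D_{\vk\lambda}$ for $D$. For fixed $\vk x$ and real $\vn\to0$, \eqref{eq:split} and $\vk e=\nabla_{\vk\lambda}\phi$ give
\begin{align*}
\vk e(\vk t^*+\vn\vk x)&=|\vn|^{2H}\nabla_{\vk\lambda}D_{\vk\lambda}(\vk x)+O(\vn),\\
0\le g_I(\vk t^*+\vn\vk x)-g&=|\vn|^{2H}D_{\vk\lambda}(\vk x)+\vn\,\vk x^\top\nabla\phi_0(\vk0)+O\big(\vn^2+|\vk e(\vk t^*+\vn\vk x)|^2\big).
\end{align*}
So $\vk\lambda$ belongs to the closed set $\mathcal D=\{\vk\lambda:D_{\vk\lambda}\ge0\}$. After discarding a null set, $\vk\lambda$ is a Lebesgue density point of $\mathcal D$. Then $D_{\vk\lambda}(\vk x)=0$ implies $\nabla_{\vk\lambda}D_{\vk\lambda}(\vk x)=\vk0$, for otherwise $\{\vk\lambda':D_{\vk\lambda'}(\vk x)<0\}$ would have density $1/2$ at $\vk\lambda$. By the display, every zero $\vk x$ of $D_{\vk\lambda}$ therefore satisfies $\vk x^\top\nabla\phi_0(\vk0)=0$. This equation prescribes $\sum_i\lambda_ix_ic_i$ in terms of $(\vk\lambda,\vk y,\vk x)$. If $D_{\vk\lambda}$ has a zero that is not constant on clusters, the equation for that one zero cuts out a null subset of the fibre over $(\vk\lambda,\vk y)$. By Fubini's theorem, {\bf R2} holds outside a null set.

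Finally, write a small $\vk x$ as $\vk z+\vk s$, where $\vk z$ is its orthogonal projection on the vectors that are constant on clusters. Let $\vk\lambda'$ be the maximiser in $g_I(\vk t^*+\vk z)$. By {\bf R2}, continuity in $\vk\lambda'$, and the positive definite Hessian,
$$g_I(\vk t^*+\vk x)\ge\phi(\vk\lambda',\vk t^*+\vk x)\ge g_I(\vk t^*+\vk z)+D_{\vk\lambda'}(\vk s)-C|\vk s|\ge g+c|\vk z|^2+c|\vk s|^{2H}.$$
This proves {\bf R1}. \QED

\proofof{Theorem \ref{Thm:BM}} Apply Theorem \ref{Thm:Main} with $\vk\MT\equiv\vk\infty$, using Proposition \ref{Prop:reg}(i). The terms are positive by Lemma \ref{Lem:pass}(i). If no index is tied, all $\kappa_k$ vanish. By \eqref{eq:diag}, $\gamma_i=0$ and the Jacobian of $\vk\mu$ is $\prod_i\lambda_i\Sigma_{ii}/2$. By \eqref{eq:DY}, the first integral in \eqref{eq:K} is $\prod_i\lambda_i^2\Sigma_{ii}/2$. Since $q=\frac12\vk\mu^\top\Gamma(\vk t^*)^{-1}\vk\mu$, the substitution $\vk y=\vk\mu(\vk z)$ gives the value of $K$. \QED

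\section{Appendix}

\begin{lem}\label{Lem:T}
Let Assumption {\bf T} hold.
\begin{itemize}
\item[(i)] If $\min_it_i\to\infty$ and $t_i'/t_i\to1$ for all $i$, then $\oF(\vk t')/\oF(\vk t)\to1$.
\item[(ii)] Let $u\le w_j\le u^k$ for all $j$, with $k$ fixed. For large $u$ we have $\oF(2\vk w)\ge c\oF(\vk w)\ge u^{-C}$ and
$$\oF(\vk t)/\oF(\vk w)\le C\min\big\{u,\ \max(1,\max\nolimits_jw_j/t_j)\big\}^C,\qquad\vk t>\vk0 .$$
\end{itemize}
\end{lem}

\proofof{Lemma \ref{Lem:T}} Part (i) follows from the monotonicity of $\oF$. For (ii), choose $\vn,t_0>0$ such that $\oF((1+\vn)\vk t)\ge\oF(\vk t)/2$ for $\vk t\ge t_0\vk1$. Iteration gives
$$\oF(\vk t)\le C\oF(\vk w)\max(1,\max\nolimits_jw_j/t_j)^C,\qquad\vk t\ge t_0\vk1,\ \vk w>\vk0 .$$
This yields the lower bounds, and hence $\oF(\vk t)/\oF(\vk w)\le u^C$ for all $\vk t$. It remains to note that $w_j/t_j>u/t_0$ if $t_j<t_0$. \QED

\begin{lem}\label{Lem:RV}
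Let $\vk\MT$ be regularly varying with $\nu$ concentrated on $(0,\infty)^n$. If $x\to\infty$ and $\vk t/x\to\vk t_0\in[0,\infty]^n\setminus\{\vk0\}$, then
$$\oF(\vk t)/\pk{|\vk\MT|>x}\to\nu((\vk t_0,\vk\infty]).$$
The limit is positive when $\vk t_0$ is finite, and $\oF$ satisfies the conditions of Assumption {\bf T}.
\end{lem}

\proofof{Lemma \ref{Lem:RV}} The hyperplanes $\{x_i=y\}$ are $\nu$-null: by homogeneity for $0<y<\infty$, and by hypothesis for $y\in\{0,\infty\}$. Vague convergence and monotonicity give the limit, and homogeneity gives its positivity. Every sequence with $|\vk t|\to\infty$ has a subsequence along which $\vk t/|\vk t|$ converges. Hence $\oF((1+\vn)\vk t)/\oF(\vk t)\to(1+\vn)^{-\alpha}$. \QED

\begin{thebibliography}{99}

\bibitem{DZB} K.~D\c{e}bicki, B.~Zwart, and S.~Borst, ``The supremum of a Gaussian process over a random interval,'' {\em Statistics and Probability Letters}, vol.~68, pp.~221--234, 2004.

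\bibitem{AD} M.~Arendarczyk and K.~D\c{e}bicki, ``Asymptotics of supremum distribution of a Gaussian process over a Weibullian time,'' {\em Bernoulli}, vol.~17, pp.~194--210, 2011.

\bibitem{DHJ} K.~D\c{e}bicki, E.~Hashorva, and L.~Ji, ``Tail asymptotics of supremum of certain Gaussian processes over threshold dependent random intervals,'' {\em Extremes}, vol.~17, pp.~411--429, 2014.

\bibitem{JP} L.~Ji and X.~Peng, ``Extrema of multi-dimensional Gaussian processes over random intervals,'' {\em Journal of Applied Probability}, vol.~59, pp.~81--104, 2022. Statements are numbered as in arXiv:2009.12085.

\bibitem{DKMR} K.~D\c{e}bicki, K.~Kosi\'nski, M.~Mandjes, and T.~Rolski, ``Extremes of multidimensional Gaussian processes,'' {\em Stochastic Processes and their Applications}, vol.~120, pp.~2289--2301, 2010.

\bibitem{DJR} K.~D\c{e}bicki, L.~Ji, and T.~Rolski, ``Exact asymptotics of component-wise extrema of two-dimensional Brownian motion,'' {\em Extremes}, vol.~23, pp.~569--602, 2020; arXiv:2003.02954.

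\bibitem{DHK} K.~D\c{e}bicki, E.~Hashorva, and K.~Krystecki, ``Finite-time ruin probability for correlated Brownian motions,'' arXiv:2004.14015, 2020.

\bibitem{HJ} E.~Hashorva and L.~Ji, ``Extremes and first passage times of correlated fBm's,'' arXiv:1309.4981, 2013.

\bibitem{IK} P.~Ievlev and N.~Kriukov, ``Extremes of vector-valued locally additive Gaussian fields with application to double crossing probabilities,'' arXiv:2401.05527, 2024.

\bibitem{DJN} K.~D\c{e}bicki, L.~Ji, and S.~Novikov, ``Probability of entering an orthant by correlated fractional Brownian motion with drift: exact asymptotics,'' arXiv:2402.03217, 2024.

\bibitem{SY} D.~Siegmund and B.~Yakir, ``Tail probabilities for the null distribution of scanning statistics,'' {\em Bernoulli}, vol.~6, pp.~191--213, 2000.

\bibitem{DY} A.~B. Dieker and B.~Yakir, ``On asymptotic constants in the theory of extremes for Gaussian processes,'' {\em Bernoulli}, vol.~20, pp.~1600--1619, 2014.

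\bibitem{Die} A.~B. Dieker, ``Extremes of Gaussian processes over an infinite horizon,'' {\em Stochastic Processes and their Applications}, vol.~115, pp.~207--248, 2005.

\bibitem{DS} J.-D. Deuschel and D.~W. Stroock, {\em Large Deviations}. Academic Press, 1989.

\bibitem{BGT} N.~Bingham, C.~Goldie, and J.~Teugels, {\em Regular Variation}. Cambridge University Press, 1989.

\end{thebibliography}
\end{document}
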